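\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}

\title{On the number of graphs not containing\\ a fixed topological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic number of labelled graphs in every proper class that is closed under topological minors and contains all graphs of maximum degree three. It always has the form $\alpha\, n^a e^{b\sqrt n} q^n (dn/e)^{dn/2}/(d!)^n$, with integers $d\ge3$ and $q\ge1$. This covers the graphs with no subdivision of $H$, for every $H$ of maximum degree at least four. For $H=K_t$ and all $t\ge5$ we find the constants in closed form, describe the typical graph, and prove a normal limit law for its number of edges.
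\end{abstract}

\section{Introduction}

A graph $H$ is a \emph{topological minor} of $G$ if $G$ contains a subdivision of $H$. By Kuratowski's theorem, the planar graphs are those with neither $K_{3,3}$ nor $K_5$ as a topological minor. Gim\'enez and Noy~\cite{gn} found their asymptotic number. Gerke, Gim\'enez, Noy and Wei{\ss}l~\cite{ggnw} did the same when only $K_{3,3}$ is forbidden; for a graph of maximum degree three it makes no difference whether it is forbidden as a minor or as a topological minor. Here we count the graphs defined by the other half of Kuratowski's condition, and more generally those avoiding any set of topological minors of maximum degree at least four.

The method of~\cite{gn,ggnw} starts from an exact decomposition of the class, and we know of none for graphs without a subdivision of $K_5$. Even their maximum number of edges~\cite{mader98} and the description of the $5$-connected ones~\cite{hwy} were long-standing problems. For general $H$ there are approximate structure theorems, due to Grohe and Marx~\cite{gm} and to Liu and Thomas~\cite{lt}. On the counting side, Norine, Seymour, Thomas and Wollan~\cite{nstw} proved that a class excluding a minor is \emph{small}, that is, has at most $c^nn!$ members on $n$ vertices. Bernardi, Noy and Welsh~\cite{bnw} studied the growth rates of minor-closed classes. Larger classes can behave badly: the growth of a class closed under subgraphs may oscillate between widely separated bounds~\cite{bbw}. We are not aware of an earlier asymptotic formula for a single forbidden topological minor such as $K_5$.

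Let $\G$ be a class closed under topological minors, other than the class of all graphs, and let $g_n$ be the number of its members on $n$ labelled vertices. If $\G$ misses a graph of maximum degree at most three, then it excludes a minor and is small. We treat all the other classes. Let $d\ge3$ be the largest integer such that $\G$ contains all graphs of maximum degree at most $d$. We show that
\[
 g_n\sim \alpha\; n^{a}\; e^{b\sqrt n}\; q^n\, R_d(n),
 \qquad\text{where}\quad R_d(n)=\frac{(dn/e)^{dn/2}}{(d!)^n},
\]
$q$ is a positive integer, $b/\sqrt d$ is a positive rational, $2a$ is an integer and $\alpha>0$. The class may have infinitely many minimal obstructions. For graphs with no subdivision of $K_t$ we obtain
\begin{align*}
 g_n&\sim \frac{64\sqrt2}{27\,e^{16}}\; n^{-2}\; e^{20\sqrt{n/3}}\,R_3(n) &&(t=5),\\
 g_n&\sim \alpha_t\; n^{-(t-1)(t-4)/2}\; e^{t\sqrt{(t-2)n}}\,R_{t-2}(n) &&(t\ge6),
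\end{align*}
with explicit $\alpha_t$. Almost every such graph has $t-1$ vertices of degree about $\sqrt{(t-2)n}$, and all its other degrees are bounded.

The proof has three steps. First, the rapid growth of $g_n$ lets us discard the graphs with small separators. This is in the spirit of Bender's treatment of divergent series~\cite{bender} and of the algorithmic reduction to unbreakable graphs~\cite{lrsz}; the remaining graphs resemble the expanders of Koml\'os and Szemer\'edi~\cite{ks}. Second, apart from boundedly many vertices, such a graph is $d$-regular with local defects. The key point is an inequality showing that, with boundedly many exceptions, each defect costs a power of $n$ proportional to its size. Third, a linkage theorem of Robertson and Seymour shows that the edges away from the defects can almost always be reconnected arbitrarily without leaving $\G$. The problem thus reduces to counting graphs with given degrees.

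Section~\ref{sec:general} proves the general estimate, Section~\ref{sec:Kt} deals with complete graphs, and Section~\ref{sec:imm} with immersions. Graphs are simple, and $\G_n$ is the set of graphs of $\G$ on $\{1,\dots,n\}$. The neighbours of a vertex set are taken outside the set. We assume throughout that $n$ is large.

\section{Classes closed under topological minors}\label{sec:general}

Fix $\G$ and $d\ge3$ as above and write $R=R_d$. Fix a graph $H\notin\G$ of maximum degree $d+1$, with $k$ vertices. By Mader's theorem~\cite{mader67} the graphs in $\G_n$ have $O(n)$ edges, so $g_n\le n^{Bn}$ for some integer $B\ge d$. Put
\[
 \lambda=8(B+4),\quad p_0=k(d+2),\quad \Delta=p_0+2\lambda(p_0+1),\quad r=2\lambda(k+2)+2,
\]
and note that $r<\Delta$. A function $\alpha n^ae^{b\sqrt n}q^nR(n)$ with constants as in the introduction is called \emph{standard}.

\subsection{Reduction to Cohesive Graphs}

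\begin{definition}
A graph on $n$ vertices is \emph{cohesive} if $(n/|X|)^{|X|}\le n^{\lambda(|S|+1)}$ for every partition $X,S,Y$ of its vertices with $1\le|X|\le|Y|$ and no edge between $X$ and $Y$.
\end{definition}

\begin{lemma}\label{lem:reduce}
Let $\phi$ be standard. If at most $O(\phi(n))+g_n/2$ graphs in $\G_n$ are cohesive, then only $o(\phi(n))$ are not.
\end{lemma}

\begin{proof}
Let $x_n=g_n/\phi(n)$, and let $y_n\phi(n)$ be the number of non-cohesive graphs in $\G_n$. Then $x_n\le C+2y_n$ for a constant $C$. A non-cohesive graph has a partition with $|X|=j$, $|S|=p$ and $\Lambda:=(n/j)^j>n^{\lambda(p+1)}$. Here $p<j\le n/2$ and $\Lambda\ge2^j$. For given $j$ and $p$ there are at most $\binom nj n^p g_{j+p}\,g_{n-j}$ such graphs.

Since $\binom nj\le n^n/(j^j(n-j)^{n-j})$, $d\ge3$ and $d!\ge d^{d/2}$, we have
\[
 \binom nj\frac{R(j)R(n-j)}{R(n)}\le\Lambda^{-1/2},\qquad \frac{R(j+p)}{R(j)}\le n^{dp/2}.
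\]
The other factors of $\phi(j+p)\phi(n-j)/\phi(n)$ are $O(q^p2^{j/8})$. Moreover $n^{p+dp/2}q^p\le\Lambda^{1/8}$ for $n\ge q$. Hence
\[
 \binom nj n^p\,\frac{\phi(j+p)\phi(n-j)}{\phi(n)}=O(\Lambda^{-1/4})=O(2^{-j/8}n^{-Bp-4}).
\]
Summing over at most $n^2$ pairs gives, for large $n$,
\begin{equation}\label{eq:rec}
 y_n\le \frac1n\,\max_{p<j\le n/2} 2^{-j/8}\,n^{-Bp}\,x_{j+p}\,x_{n-j}.
\end{equation}

Take $n_0$ large and $K=n_0^B$. Then $x_n\le K^n$ for $n\le n_0$, and \eqref{eq:rec} extends this to all $n$ by induction. So $\theta=\limsup x_n^{1/n}$ is finite. Put $\theta'=\max(1,2^{-1/32}\theta)$ and $x'_n=x_n/\theta'^n$. Then $x'_m=O(2^{m/16})$, so $2^{-j/8}x'_{j+p}$ is bounded, and \eqref{eq:rec} yields
\[
 y_n/\theta'^n=O(1/n)\max_{m<n}x'_m .
\]
Together with $x_n\le C+2y_n$, this shows that $x'_n$ is bounded. Thus $\theta\le\theta'$, which forces $\theta'=1$. Hence $y_n=O(1/n)$.
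\end{proof}

\subsection{Decomposition}

Let $G$ be cohesive and let $S$ be a vertex set of bounded size. In any partition as in the definition we have $|X|=O(\log n)$. So $n/|X|\ge\sqrt n$, and $|X|\le2\lambda(|S|+1)$. It follows that $G-S$ has a \emph{giant} component, and
\begin{equation}\label{eq:giant}
 \text{the other components of $G-S$ have at most $2\lambda(|S|+1)$ vertices in total.}
\end{equation}
Also, $G$ has a $K_h$ minor for every fixed $h$. Otherwise it would have a partition with $|S|=O(\sqrt n)$ and $|X|,|Y|\le2n/3$, by the theorem of Alon, Seymour and Thomas~\cite{ast}. We combine these facts with the following result.

\begin{theorem}[Robertson and Seymour {\cite[Section 5]{rs}}]\label{thm:rs}
Let $T$ be a set of $2p$ vertices in a graph with a model of a $K_h$ minor, where $h\ge3p$. Suppose that no separation $(V_1,V_2)$ with $|V_1\cap V_2|<2p$ has $T\subseteq V_1$ and a branch set inside $V_2\setminus V_1$. Then for every pairing of $T$ there are $p$ disjoint paths joining the pairs.
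\end{theorem}

\begin{lemma}\label{lem:link}
Let $G$ be cohesive, and let $F$ be any graph on a set $U\subseteq V(G)$ of bounded size. Suppose that whenever $U'\subseteq U$, $S\subseteq V(G)\setminus U$ and $|S|<\sum_{u\in U'}\deg_Fu$, some vertex of $U'$ has a neighbour in the giant component of $G-U-S$. Then $G$ contains a subdivision of $F$ in which each vertex of $U$ represents itself.
\end{lemma}

\begin{proof}
Replace each $u\in U$ by $\deg_Fu$ copies, joined to the neighbours of $u$ outside $U$. Let $T$ be the set of copies, and take a large complete minor in $G-U$. Suppose there is a separation as in Theorem~\ref{thm:rs}. Let $S=(V_1\cap V_2)\setminus T$, and let $U'$ consist of the vertices with a copy outside $V_2$. Then $|S|<\sum_{u\in U'}\deg_Fu$. All branch sets avoiding $S$ lie in $V_2\setminus V_1$, so by \eqref{eq:giant} this set contains the giant component of $G-U-S$. No vertex of $U'$ has a neighbour there, a contradiction. Now pair the copies according to the edges of $F$.
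\end{proof}

A \emph{hub} of $G$ is a vertex of degree greater than $\Delta$. Let $Z$ be the graph induced by the hubs, numbered $1,\dots,z$ in increasing order. Put $G'=G-Z$ and $N=n-z$. The \emph{colour} of a vertex of $G'$ is the set of hubs adjacent to it. Degrees and distances of such vertices are taken in $G'$.

A vertex of $G'$ is \emph{tame} if it lies in a connected set of at most $\Delta$ vertices of $G'$ having at most $d$ neighbours in $G'$. Otherwise it is \emph{wild}. The next lemma is the form that the theorems of~\cite{gm,lt} take for cohesive graphs.

\begin{lemma}\label{lem:wild}
A cohesive graph $G\in\G_n$ has fewer than $k$ hubs and a bounded number of wild vertices.
\end{lemma}

\begin{proof}
Place a copy of $H$ on any set $U$ of $k$ vertices. As $H\notin\G$, some $U'$ and $S$ violate the hypothesis of Lemma~\ref{lem:link}, and $|S|<(d+1)|U'|$. Let $X$ consist of $U$ and the non-giant components of $G-U-S$. By \eqref{eq:giant}, $|X\cup S|\le\Delta$. All neighbours of vertices of $U'$ lie in $X\cup S$, so $U$ cannot consist of hubs.

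If there are sufficiently many wild vertices, we may take $U$ to consist of wild vertices at mutual distance greater than $2\Delta$. For $u\in U'$ let $C_u$ be the component of $G'[X\setminus Z]$ containing $u$. The neighbourhoods of the sets $C_u$ in $G'$ are disjoint subsets of $S$. One of them has size at most $d$, a contradiction.
\end{proof}

We now describe how parts of a graph may be reconnected. Fix the graph $Z$; there are finitely many choices.

\begin{definition}
A \emph{piece} is a graph with coloured vertices in which each vertex $u$ carries $\ell(u)\ge0$ \emph{legs}. Legs count towards degrees, which are at most $\Delta$.

A \emph{wiring} of a finite multiset of pieces is a graph obtained from their disjoint union with $Z$ by joining each vertex to the hubs in its colour, and adding new edges between vertices of the pieces, at most $\ell(u)$ at each $u$. A multiset is \emph{admissible} if all wirings of its finite submultisets lie in $\G$.
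\end{definition}

Let $I_c$ be the piece with one vertex, of colour $c$, and $d$ legs. For a set $Q$ of colours, $I_Q$ consists of infinitely many copies of $I_c$ for each $c\in Q$.

Over a finite set $\mathcal P$ of pieces there are only finitely many minimal inadmissible multisets, by Dickson's lemma. Hence there is an integer $s(\mathcal P)$ such that
\begin{equation}\label{eq:dickson}
 \text{admissibility is unchanged if multiplicities exceeding $s(\mathcal P)$ are reduced to $s(\mathcal P)$.}
\end{equation}

A set $U\subseteq V(G')$ defines the piece $G'[U]$, with a leg for each edge of $G'$ leaving $U$. We call $U$ \emph{collared} if, for $1\le i\le r$, every vertex at distance $i$ from $U$ has degree $d$ and has exactly one neighbour at distance at most $i$ from $U$. These vertices then form disjoint $(d-1)$-ary trees, one rooted at the end of each leg. A union of collared sets at mutual distance greater than $2r+1$ is collared. A vertex $v$ is \emph{clean} if it has degree $d$ and $\{v\}$ is collared.

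\begin{lemma}\label{lem:collar}
In a cohesive graph $G\in\G_n$, every collared set $U$ of bounded size defines an admissible piece.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:link} to the new edges of a wiring, viewed as a graph on $U\cup Z$. If the hypothesis holds, the wiring is a topological minor of $G$. Otherwise let $U'$ and $S$ violate it, and let $X$ be the union of the non-giant components of $G'-U-S$. More than $|S|$ roots lie in $X\cup S$. So more than $|S_1|$ roots lie in $X$, where $S_1$ is the set of non-roots in $S$.

Let $m>|S_1|$ be the number of trees in which the root or one of its children lies in $X$. The neighbours of $X$ in $G$ are hubs, vertices of $S_1$, and at most one vertex for each of these trees, namely its root or the root's neighbour in $U$. By \eqref{eq:giant},
\[
 |X|\le2\lambda(k+2m)\le(r-2)m.
\]
However, each of the $m$ trees contains two disjoint descending paths on $r-2$ vertices that start at children of a vertex of $X$. More than $m$ of these paths avoid $S_1$ and so lie in $X$, a contradiction.
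\end{proof}

For a piece $P$ let $\ell(P)$ be its number of legs, and put $\sigma(P)=\sum_{v\in P}(d-\deg v)$. If $P$ is connected, with $j$ vertices and $j-1+\beta(P)$ edges, its \emph{order} is
\[
 \delta(P)=\sigma(P)+2\beta(P)=(d-2)j+2-\ell(P).
\]
We shall see that $P$ contributes a factor proportional to $n^{1-\delta(P)/2}$ to the count. For large pieces we need a variant that takes only short cycles into account. Let $\rho(P)$ be the maximum size of an edge set $E_0$ such that the ends of each edge of $E_0$ are at distance at most $2\Delta$ in $P-E_0$. Put $\delta^*(P)=\sigma(P)+2\rho(P)$. For connected $P$ we have $\delta^*(P)\le\delta(P)$.

For $C\subseteq V(P)$, let $\partial C$ be the number of neighbours of $C$ in $P$ plus the number of legs at $C$.

\begin{lemma}\label{lem:cover}
Let $C_1,\dots,C_m$ be a minimal cover of the vertices of a piece $P$, and put $w=|V(P)|-m$. If $P$ is connected, then
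\[
 \delta(P)\ge(d-2)w+\sum_{i=1}^m(d-\partial C_i).
\]
If $|C_i|+\partial C_i\le2\Delta$ for all $i$, the same bound holds for $\delta^*(P)$, whether or not $P$ is connected.
\end{lemma}

\begin{proof}
Order the sets at random. Let $P_i$ be the set of vertices of $C_i$, and $F_i$ the set of neighbours of $C_i$, that lie in no earlier set. Every neighbour of $C_i$ lies in another set, which precedes $C_i$ with probability $1/2$. Hence some ordering has
\[
 2\sum_i|F_i|\le\sum_i\partial C_i-\ell(P).
\]
Assign each edge to the first set containing one of its ends. The edges assigned to $C_i$ form a graph on $P_i\cup F_i$, and $P_i\ne\emptyset$ by minimality. Keep a spanning forest of each of these graphs, and let $E_0$ consist of all other edges. Then $|E(P)|-|E_0|\le w+\sum_i|F_i|$. Since $\sigma(P)=d(m+w)-2|E(P)|-\ell(P)$, we obtain
\[
 \sigma(P)+2|E_0|\ge(d-2)w+\sum_i(d-\partial C_i).
\]
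Finally, $|E_0|\le\beta(P)$ in the first case, and $|E_0|\le\rho(P)$ in the second.
\end{proof}

Fix a set $Q$ of colours and an integer $L>\Delta$, to be chosen later. In a coloured graph of maximum degree at most $\Delta$, a \emph{mark} is a vertex whose degree is not $d$ or whose colour is not in $Q$. Take all vertices within distance $L$ of a mark, and all edges with an end within distance $L-1$ of a mark. The components of this subgraph are the \emph{clusters}. We regard them as pieces, with legs for the omitted edges. Legs occur only on the \emph{rim}, the set of vertices at distance exactly $L$ from the marks. The isomorphism class of a cluster is its \emph{type}, and $\mu(P)$ denotes the number of marks in $P$.

\begin{lemma}\label{lem:core}
Let $P$ be a cluster with $L_P:=(\mu(P)+\beta(P))(r+1)\le L$. Then for some $i\le L_P-r-1$, the set of vertices within distance $i$ of the marks of $P$ is collared.
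\end{lemma}

\begin{proof}
Consider the number of vertices within distance $i$ of these marks, minus the number of edges with an end within distance $i-1$. It is non-increasing in $i$, and goes from $\mu(P)$ at $i=0$ to $1-\beta(P)$ at $i=L$. So it is constant over $r+1$ consecutive steps among the first $L_P$. In such a step, from $i$ to $i+1$, there is no edge inside level $i$, and each vertex of level $i+1$ has exactly one neighbour in level $i$.
\end{proof}

The piece given by the least such $i$ is the \emph{core} of $P$. Cores of different clusters are at distance greater than $2r+1$. A cluster is built from its core and pieces $I_c$ with $c\in Q$. Thus, in an admissible multiset containing $I_Q$, cores may be replaced by clusters having those cores.

For a cohesive graph $G\in\G_n$, we take $Q$ to be the set of colours that occur on at least $s_0$ clean vertices, where $s_0$ is a large constant. Since degrees in $G'$ are bounded, we can select many clean vertices of each such colour, all far apart. By Lemma~\ref{lem:collar} and \eqref{eq:dickson}, we may therefore fix $s_0$ so that $I_Q$ is always admissible.

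\begin{lemma}\label{lem:marks}
There is a constant $C_0$, independent of $L$, such that in every cohesive graph $G\in\G_n$:
\begin{enumerate}[(i)]
\item every cluster $P$ satisfies $\mu(P)\le C_0(\delta^*(P)+C_0)$;
\item at most $C_0$ clusters have order at most $0$;
\item at most $C_0(\delta^*(G')+C_0)$ vertices of $G'$ are not clean.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a cluster or the whole of $G'$, and let $\xi$ be its number of wild vertices. For each tame vertex of $P$ of degree greater than $d$, take a set witnessing that it is tame. As $L>\Delta$, this set lies in $P$ and has no legs. For every other vertex take the singleton. Lemma~\ref{lem:cover}, applied to a minimal subcover, gives $\delta^*(P)\ge w-\Delta\xi$.

Choose in each set of the subcover a vertex that lies in no other set. Exactly $w$ vertices are not chosen, and the chosen vertex of a non-singleton set is adjacent to one of them. If $n_+$ and $n_-$ count the vertices of degree above and below $d$, it follows that
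\[
 n_+\le(\Delta+1)w+\xi,\qquad n_-+2\rho(P)\le\delta^*(P)+\Delta n_+ .
\]
Thus $n_+$, $n_-$ and $\rho(P)$ are all $O(\delta^*(P)+2\Delta\xi)$.

If a vertex is not clean, its ball of radius $r$ contains a vertex of degree other than $d$ or a cycle of length at most $2r+1$. A maximal family of disjoint such cycles in $P$ has at most $\rho(P)$ members. Hence the number of marks of a cluster that are not clean, or the number of all such vertices when $P=G'$, is $O(\delta^*(P)+2\Delta\xi)$, with a constant independent of $L$. The numbers of wild vertices and of clean marks in $G'$ are bounded, which gives (i) and (iii). A cluster containing neither has $1\le\mu(P)=O(\delta^*(P))$, so $\delta(P)\ge\delta^*(P)\ge1$. This gives (ii).
\end{proof}

We call a type \emph{relevant} if it satisfies (i). A relevant type of order less than $A$ has $\mu\le C_0(A+C_0)$ and $2\beta\le A+\Delta\mu$. So there are finitely many such types. If $L$ is large in terms of $A$, they all have cores, of size bounded independently of $L$.

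\subsection{Asymptotic Estimates}

We use the formula of Bender and Canfield~\cite{bc}, in the form given by the pairing model~\cite{bol}. The number of graphs with bounded degrees $\ell_1,\ell_2,\dots$ of even sum $M$ is
\begin{equation}\label{eq:bc}
 \pi\,\frac{(M-1)!!}{\prod_i\ell_i!},
\end{equation}
where $\pi\le1$ is the probability that a random pairing gives a simple graph. If all but $o(M)$ of the degrees equal $d$, then $\pi\to e^{-(d^2-1)/4}$. By Stirling's formula $(M-1)!!\le\sqrt2(M/e)^{M/2}$, and for $y=O(\sqrt N)$,
\begin{equation}\label{eq:pair}
 (dN-y-1)!!\sim\sqrt2\,(dN/e)^{dN/2}(dN)^{-y/2}e^{y^2/(4dN)}.
\end{equation}

Fix $Z$ and $Q\ne\emptyset$, and put $q=|Q|$. To a type $\tau$ with $j_\tau$ vertices we assign the weight
\[
 \nu_\tau=\omega_\tau N^{1-\delta(\tau)/2},\qquad
 \omega_\tau=\frac{(d!/q)^{j_\tau}\,d^{-(dj_\tau-\ell(\tau))/2}}{|\mathrm{Aut}(\tau)|\,\prod_{u\in\tau}\ell(u)!}.
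\]
The \emph{profile} $(m_\tau)$ of a coloured graph lists its number of clusters of each type. Put $J=\sum m_\tau j_\tau$ and $y=\sum m_\tau(dj_\tau-\ell(\tau))$. Then $0\le y\le dJ$ and $y\equiv\sum m_\tau\delta(\tau)\pmod 2$.

\begin{lemma}\label{lem:profile}
The number of coloured graphs on $N$ labelled vertices with profile $(m_\tau)$ is
\[
 q^NR(N)\;\Xi\;\prod_\tau\frac{\nu_\tau^{m_\tau}}{m_\tau!},\qquad\text{where}\quad 0\le\Xi\le\sqrt2\,e^{dJ^2/(2N)}.
\]
If $J>N$ or $dN-y$ is odd, then $\Xi=0$. If $J=O(\sqrt N)$ and $dN-y$ is even, then
\[
 \Xi\sim\sqrt2\exp\Big(-\frac{d^2-1}4-\frac{J^2}{2N}+\frac{y^2}{4dN}\Big).
\]
\end{lemma}

\begin{proof}
The clusters can be placed in $\frac{N!}{(N-J)!}\prod_\tau(m_\tau!\,|\mathrm{Aut}(\tau)|^{m_\tau})^{-1}$ ways. The other vertices are coloured in $q^{N-J}$ ways and receive $d$ legs each. It remains to choose a graph whose degrees are the numbers of legs, which sum to $M=dN-y$. No edge of a cluster joins two rim vertices, so every choice gives a simple graph, and its clusters are exactly the prescribed ones. Now apply \eqref{eq:bc} and \eqref{eq:pair}. For the upper bound use $(M/dN)^{M/2}e^{y/2}\le e^{y^2/(2dN)}$.
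\end{proof}

In particular $\Xi\le\sqrt2e^{dJ/2}$. So if a family of profiles satisfies
\begin{equation}\label{eq:tail}
 \sum e^{dJ}\prod_\tau\nu_\tau^{m_\tau}/m_\tau!\le e^{O(\sqrt N)},
\end{equation}
then for a large constant $C_1$, those with $J>C_1\sqrt N$ account for at most $e^{-\sqrt N}q^NR(N)$ graphs. On the others $\Xi$ is bounded.

A \emph{box} is a set of profiles, supported on finitely many types, in which each $m_\tau$ is either fixed or \emph{free}, that is, only bounded from below. We require free types to have positive order.

\begin{lemma}\label{lem:box}
Let $b$ be the sum of $\omega_\tau$ over the free types of order $1$ in a box. If $b>0$, the number of coloured graphs with profile in the box is asymptotic to a standard function $\alpha N^ae^{b\sqrt N}q^NR(N)$, and almost all of them have $J=O(\sqrt N)$. If $b=0$, their number is at most $N^{O(1)}q^NR(N)$.
\end{lemma}

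\begin{proof}
A box satisfies \eqref{eq:tail}. The sum of $\prod\nu_\tau^{m_\tau}/m_\tau!$ over the box is a product over the types. A free type of order $1$ gives a factor asymptotic to $e^{\nu_\tau}$. Every other factor is asymptotic to a positive constant times an integer power of $\sqrt N$. This settles the case $b=0$.

After normalization, these weights make the free $m_\tau$ independent Poisson variables, conditioned on their lower bounds. Then $J/\sqrt N$ and $y/\sqrt N$ converge in probability to constants. If $b>0$, then $dN-y$ is even with probability tending to $1/2$. So the mean of $\Xi$ has a positive limit. Finally, $\omega_\tau/\sqrt d$ is rational when $\delta(\tau)=1$.
\end{proof}

This gives a lower bound on $g_n$. Let $\tau_0$ be a tree cluster with colours in $Q$ whose only mark has degree $d-1$. It has order $1$, and copies of it can be added to any admissible multiset containing $I_Q$. Suppose that $\mathcal T$ is a finite set of types of order $1$, and that $I_Q$ together with infinitely many copies of each of them is admissible. Then
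\begin{equation}\label{eq:lower}
 g_n=\Omega\Big(q^NR(N)\exp\sum_{\tau\in\mathcal T\cup\{\tau_0\}}\nu_\tau\Big).
\end{equation}
In particular $n^{O(1)}q^NR(N)=o(g_n)$ whenever $I_Q$ is admissible. Taking $z=0$ gives $R(n)=o(g_n)$.

\begin{lemma}\label{lem:weights}
For every integer $A$, the sum of $\nu_\tau e^{dj_\tau}$ over the relevant types with $\delta(\tau)\ge A$ and $j_\tau\le N$ is $O(N^{1-A/2})$.
\end{lemma}

\begin{proof}
A relevant type has $j\le\Delta^{L+1}C_0(\delta^*+C_0)$ vertices. Thus only finitely many have $\delta^*<A$, and each of these contributes $O(N^{1-A/2})$.

Now fix $j$, $\delta^*=i\ge A$ and $f=\beta-\rho$, so that $\delta=i+2f$. Let $E_0$ attain $\rho(\tau)$. We build $\tau-E_0$ from a tree, chosen in at most $4^j$ ways, and $f$ more edges, chosen in at most $\binom{j^2}f\le e^jj^f$ ways. The edges of $E_0$ join vertices at bounded distance. They can be chosen, along with the colours and legs, in $e^{O(j)}$ ways. As $\omega_\tau\le(d!)^j$ and $j\le N$, these types contribute at most $e^{O(j)}N^{1-i/2}$. Summing over $f\le\Delta j$ and over $j$ gives $e^{O(i+C_0)}N^{1-i/2}$, and the sum over $i$ is geometric.
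\end{proof}

\begin{prop}\label{prop:typical}
There are $A$ and $L$ such that all but $o(g_n)$ of the cohesive graphs in $\G_n$ satisfy the following:
\begin{enumerate}[(a)]
\item $Q$ is the set of colours that occur at least $n^{2/3}$ times;
\item all clusters are relevant and have order less than $A$, and at most $C_0$ have order at most $0$;
\item the clusters together with $I_Q$ form an admissible multiset.
\end{enumerate}
\end{prop}

\begin{proof}
We may fix $Z$ and $Q$. The labels of the hubs contribute a factor at most $n^k$.

If more than $N/2$ vertices of $G'$ are not clean, then $\delta^*(G')\ge\varepsilon N$ for a constant $\varepsilon>0$, by Lemma~\ref{lem:marks}(iii). For $E_0$ attaining $\rho(G')$, the graph $G'-E_0$ has at most $(d-\varepsilon)N/2$ edges. Counting as in the last proof, there are at most $e^{O(n)}n^{(d-\varepsilon)n/2}=o(R(n))$ such graphs. We discard them, so that $Q\ne\emptyset$.

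By Lemmas~\ref{lem:marks} and~\ref{lem:weights}, the profiles that occur satisfy \eqref{eq:tail}. In view of \eqref{eq:lower}, we may discard the graphs with $J>C_1\sqrt N$. Then at least $N/3$ clean vertices lie outside the clusters. Lemma~\ref{lem:profile} counts all their colourings from $Q$. Only a fraction $e^{-\Omega(n)}$ of these use some colour of $Q$ fewer than $n^{2/3}$ times, and we discard those graphs too. The remaining graphs satisfy (a).

Consider a remaining graph $G$ and a fixed finite set $\mathcal P$ of pieces containing all the $I_c$. Select at most $s(\mathcal P)$ cores of each kind in $\mathcal P$. Then select $s(\mathcal P)$ clean vertices of each colour in $Q$, far from these cores and from each other. The union is collared and of bounded size. Lemma~\ref{lem:collar} and \eqref{eq:dickson} give:
\begin{quote}
$(*)$ The cores of $G$ that belong to $\mathcal P$, together with $I_Q$, are admissible. This remains true if every multiplicity that is at least $s(\mathcal P)$ is made infinite.
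\end{quote}

Choose $\mathcal P$, independently of $L$, to contain the cores of all relevant types of order $1$. Let $\mathcal T$ be the set of these types whose core occurs at least $s(\mathcal P)$ times in $G$. By $(*)$, the bound \eqref{eq:lower} applies to $\mathcal T$. The graph $G$ has at most $C_2$ other clusters of order at most $1$, with $C_2$ independent of $L$. Each has weight $O(N^{1+C_0/2})$. By Lemmas~\ref{lem:profile} and~\ref{lem:weights}, the number of remaining graphs with a given $\mathcal T$ and a cluster of order at least $A\ge3$ is
\[
 O\Big(n^k\,N^{C_2(1+C_0/2)}\,N^{1-A/2}\,q^NR(N)\exp\sum_{\tau\in\mathcal T}\nu_\tau\Big).
\]
The powers of $n$ and $N$ here do not depend on $L$. We first fix $A$ so large that this is $o(g_n)$, which gives (b). We then fix $L$ so that all relevant types of order less than $A$ have cores. Applying $(*)$ to all these cores gives (c).
\end{proof}

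\begin{theorem}\label{thm:main}
Let $\G$ be a proper class closed under topological minors. Suppose that it contains all graphs of maximum degree at most $d$, where $d\ge3$, but not all graphs of maximum degree $d+1$. Then
\[
 g_n\sim\alpha\;n^a\;e^{b\sqrt n}\;q^n\,\frac{(dn/e)^{dn/2}}{(d!)^n},
\]
where $\alpha>0$, $2a$ is an integer, $b/\sqrt d$ is a positive rational and $q$ is a positive integer.
\end{theorem}

\begin{proof}
Let $\mathcal A_n$ be the set of all graphs on $\{1,\dots,n\}$, cohesive or not, that have fewer than $k$ hubs and satisfy (b) and (c), with $Q$ defined by (a). Each is a wiring of an admissible multiset, so $\mathcal A_n\subseteq\G_n$.

Fix $Z$ and $Q$. Conditions (b) and (c), and the condition that $Z$ is exactly the set of vertices of degree greater than $\Delta$, depend only on the numbers $\min(m_\tau,s)$ for a large constant $s$. So the permitted profiles form a finite disjoint union of boxes. The boxes with $b=0$ contribute $o(g_n)$, by Lemma~\ref{lem:box} and \eqref{eq:lower}. In a box with $b>0$ almost all coloured graphs satisfy (a). The hubs can be placed in $\binom nz$ ways, and
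\begin{equation}\label{eq:shift}
 R(n-z)\sim(d!)^z(dn)^{-dz/2}R(n).
\end{equation}
Hence the contribution of such a box is asymptotic to a standard function of $n$. There is at least one such box, with $z=0$ and $\tau_0$ free. Their sum is therefore asymptotic to a standard function $\phi$, and $g_n\ge(1+o(1))\phi(n)$.

By Proposition~\ref{prop:typical}, at most $(1+o(1))\phi(n)+o(g_n)$ graphs in $\G_n$ are cohesive. Lemma~\ref{lem:reduce} now gives $g_n\sim\phi(n)$.
\end{proof}

If $H$ has maximum degree at least four, the theorem applies to the graphs with no subdivision of $H$, with $d$ one less than this degree. The proof also shows that almost all graphs of $\G_n$ lie in $\mathcal A_n$.

\section{Graphs not containing $K_t$ as a topological minor}\label{sec:Kt}

In this section $t\ge5$, $H=K_t$ and $d=t-2$, and $\G$ is the class of graphs with no subdivision of $K_t$.

\subsection{Decomposition}

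For a piece $P$, form $\hat P$ by adding the hubs, joined according to the colours, and by turning each leg into an edge to a new vertex. The hubs and the new vertices are the \emph{exits}. Degrees in $\hat P$ are called \emph{total degrees}. We call $P$ \emph{light} if no vertex of $P$ has $d+1$ paths to the exits that are disjoint except at their start.

By Menger's theorem, every vertex of a light piece lies in a connected set $C\subseteq V(P)$ with at most $d$ neighbours in $\hat P$. Let $\eta(C)$ be the number of hubs among these neighbours. For a minimal cover of a connected light piece by such sets, Lemma~\ref{lem:cover} gives
\begin{equation}\label{eq:light}
 \delta(P)\ge(d-2)w+\sum_i(d-\partial C_i)\ge(d-2)w+\sum_i\eta(C_i).
\end{equation}
Thus $\delta(P)\ge0$. Equality forces $P$ to be a \emph{plain tree}, with all degrees equal to $d$ and all colours empty.

To \emph{decorate} a vertex, we attach a graph on at most two new vertices, each component of which is adjacent to that vertex. To decorate an edge, we attach a graph on one or two new vertices, each component of which is adjacent to both ends, and then keep or delete the edge. Including the option of doing nothing, the exponential generating functions are
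\[
 V(x)=1+x+4\frac{x^2}{2},\qquad W(x)=1+2x+20\frac{x^2}{2}.
\]
We never decorate hubs or edges between hubs.

Decorating does not create a subdivision of $K_t$. Indeed, a new vertex lies in a set of at most two vertices with at most two neighbours, so it cannot be a branch vertex. Each decorated edge is then crossed at most once, since every cycle of the subdivision has at least three branch vertices.

\begin{lemma}\label{lem:class}
Let $Q=\{\emptyset\}$ and let $P$ be a light cluster of order at most $2$.
\begin{enumerate}[(i)]
\item If $t\ge7$, all total degrees in $P$ are at most $d$.
\item If $t=6$, the same holds with two exceptions: a plain tree with a new vertex joined to one vertex, or to both ends of an edge.
\item If $t=5$, then $P$ arises from a piece with all total degrees equal to $3$ by decorations away from the rim, which add at most two vertices in all.
\end{enumerate}
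\end{lemma}

\begin{proof}
For $d\ge5$, inequality \eqref{eq:light} gives $w=0$. All sets of the cover are then singletons, which proves (i).

For $d=4$ we have $w\le1$. A vertex $v$ of total degree at least $5$ lies in a set $\{v,x\}$ with at most four neighbours. So $v$ is adjacent to $x$ and to all other neighbours of $x$ in $\hat P$. The piece $P-x$ is connected and light, of order $\delta(P)-2$, and hence is a plain tree. If $x$ were adjacent to two neighbours of $v$, each of them would have five paths to the exits. This proves (ii).

Let $d=3$. Then $\ell(P)\ge|V(P)|$, so the rim is non-empty and $\ell(P)>L$. Suppose that a connected set $C\subseteq V(P)$ has at most two neighbours in $\hat P$. One of them lies in $P$, and we contract $C$ into it. The piece stays connected and light, and its order drops by $|C|$. As orders are non-negative, this process stops after removing at most two vertices, and it is reversed by decorations. Afterwards every non-empty vertex set of the piece has at least three neighbours.

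Consider now the maximal connected sets with three neighbours. Since the number of neighbours is submodular, they are disjoint, and so partition the piece. If a vertex of one set had two edges to another, their union would have at most three neighbours. So each neighbour of such a set $C$, other than a hub, has exactly one edge to $C$. By \eqref{eq:light}, $|C|-1+\eta(C)\le2$. If $|C|>1$, then $(|C|,\eta(C))$ is $(2,0)$, $(2,1)$ or $(3,0)$, and the total degrees in $C$ sum to at most $5$, $6$ or $9$ respectively. This is at most $3|C|$, so all total degrees equal $3$.

Finally, every removed vertex was a mark or adjacent to one: a removed set either contains a vertex of total degree at most $2$, or is a pair whose removal lowers the degrees of its neighbours. So the rim is not involved.
\end{proof}

In particular there are finitely many light types of order at most $2$. Those of order $1$ are $\tau_0$ and, for each hub $i$, the tree $\tau_i$ whose only mark has degree $d-1$ and colour $\{i\}$. For $t=5$ there are two more, of the shapes described in (ii).

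To compute weights, note that for $q=1$ the number $\omega_\tau$ is unchanged when every leg is extended by a vertex with $d-1$ legs. Thus $\omega_{\tau_i}=\sqrt d$ for all $i\ge0$. The two shapes in (ii) have $\omega_\tau=2/\sqrt3$ and $\sqrt3$ when $d=3$, and $\omega_\tau=3/2$ and $3$ when $d=4$.

\begin{prop}\label{prop:B}
Let $\mathcal B_n$ be the set of graphs with exactly $t-1$ hubs whose clusters, for $Q=\{\emptyset\}$, are all light and of order at most $2$. Then $\mathcal B_n\subseteq\G_n$ and $|\mathcal B_n|\sim g_n$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:class}, a graph in $\mathcal B_n$ arises by decorating a graph with at most $t-1$ vertices of degree at least $t-1$. Hence $\mathcal B_n\subseteq\G_n$. Asymptotically, $\mathcal B_n$ is counted by the box in which all these types are free with lower bound $0$.

A piece of infinite multiplicity in an admissible multiset is light. For suppose that its vertex $v$ has $t-1$ paths to exits, $i$ of them ending in hubs. Take $t-i$ copies of the piece and join the legs at the ends of the other paths in pairs. For each pair of the $i$ hubs, use one more copy to connect them. This is a wiring containing a subdivision of $K_t$.

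So every box of $\mathcal A_n$ has $Q=\{\emptyset\}$, and its free types are light. By Lemma~\ref{lem:box} it contributes $o(|\mathcal B_n|)$, unless $z=t-1$ and all light types of order $1$ are free. In that case every cluster is light. Otherwise copies of $\tau_1,\dots,\tau_{t-1}$ could be used to join the hubs to each other and to a vertex with $t-1$ paths to exits. Light clusters have positive order, and by Lemma~\ref{lem:profile} the graphs with a cluster of order at least $3$ number $O(n^{-1/2}|\mathcal B_n|)$.
\end{proof}

\subsection{Asymptotic Estimates}

\begin{theorem}\label{thm:Kt}
Let $t\ge5$ and $d=t-2$. The number of labelled graphs on $n$ vertices with no subdivision of $K_t$ satisfies
\[
 g_n\sim\alpha_t\;n^{-(t-1)(t-4)/2}\;e^{b_t\sqrt n}\,R_d(n),\qquad
 \alpha_t=\frac{2^{\binom{t-1}2}\,e^{\kappa_t}}{\sqrt2\,(t-1)!}\Big(\frac{d!}{d^{d/2}}\Big)^{t-1},
\]
with the following constants.
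\[
\begin{array}{|c|c|c|}\hline
 t & b_t & \kappa_t\\ \hline
 5 & 20/\sqrt3 & -16\\
 6 & 12 & -57/4\\
 \ge7 & t\sqrt{t-2} & -t^2+7t/2-15/4\\ \hline
\end{array}
\]
\end{theorem}

\begin{proof}
The hubs and the edges between them can be chosen in $\binom n{t-1}2^{\binom{t-1}2}$ ways. By \eqref{eq:shift}, it suffices to show that the number of choices for the coloured graph $G'$ is asymptotic to $2^{-1/2}R(N)e^{b_t\sqrt N+\kappa_t}$. By Proposition~\ref{prop:B} and Lemma~\ref{lem:box}, we may assume that $G'$ has $O(\sqrt N)$ marks. In almost all configurations counted below, the designated hubs have unbounded degree, so they are determined by the graph.

Let $t\ge6$, and suppose first that all total degrees outside $Z$ are at most $d$. Let $n_1$ and $n_2$ count the vertices of degree $d-1$ and $d-2$ in $G'$; smaller degrees do not occur in $\mathcal B_n$ under this assumption. These vertices have $t$ and $u=t+\binom{t-1}2$ possible colours respectively. By \eqref{eq:bc} and \eqref{eq:pair}, when $dN-n_1$ is even the number of coloured graphs is asymptotic to
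\[
 \sqrt2\,R(N)\,\frac{(t\sqrt{dN})^{n_1}}{n_1!}\,\frac{((d-1)u)^{n_2}}{n_2!}
 \exp\Big(-\frac{d^2-1}4-\frac{(n_1+n_2)^2}{2N}+\frac{(n_1+2n_2)^2}{4dN}\Big).
\]
The sum is concentrated on $n_1\sim t\sqrt{dN}$ and $n_2=o(\sqrt N)$, and parity contributes a factor $1/2$. We obtain $b_t=t\sqrt d$ and the constant
\[
 (d-1)u-\frac{d^2-1}4-\frac{dt^2}2+\frac{t^2}4=-t^2+\frac{7t}2-\frac{15}4 .
\]
This is $\kappa_t$ for $t\ge7$. For $t=6$ the two exceptional types have order $2$. By Lemma~\ref{lem:profile} they multiply the count by $e^{3/2+3}$, so $\kappa_6=-75/4+9/2$.

Let $t=5$. We count pairs consisting of a \emph{kernel}, in which all vertices other than the four hubs have total degree $3$, and a choice of decorations. Let $w$ vertices be added, and let $n_i$ of the other non-hubs be adjacent to $i$ hubs in the kernel. In $\mathcal B_n$ we have $n_3=0$. There are $E=(3(N-w)+n_1+2n_2)/2$ edges that can be decorated. When $3n_0+n_2$ is even, the number of pairs is asymptotic to
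\[
 \frac{N!\;4^{n_1}6^{n_2}}{n_0!\,n_1!\,n_2!}\cdot
 e^{-2}\,\frac{(3n_0+2n_1+n_2-1)!!}{6^{n_0}2^{n_1}}\cdot[x^w]\,V(x)^{N-w}W(x)^E .
\]
For $|x|=O(N^{-1/2})$ we have $V^{N-w}W^E=\exp(\gamma x+\frac{27}2Nx^2+o(1))$, where $\gamma=4(N-w)+n_1+2n_2$. Cauchy's formula on the circle $|x|=w/\gamma$ shows that the coefficient is asymptotic to $(\gamma^w/w!)\exp(27w^2/(32N))$. By \eqref{eq:pair}, the number of pairs is therefore
\[
 \sqrt2\,R(N)\,\frac{(8\sqrt{N/3})^w}{w!}\,\frac{(12\sqrt{N/3})^{n_1}}{n_1!}\,\frac{12^{n_2}}{n_2!}\,e^{\psi}.
\]
Here $\psi$ is bounded, and for $n_2=o(\sqrt N)$,
\[
 \psi=-2-\frac{(w+n_1)^2}{2N}+\frac{(3w+n_1)^2}{12N}+\frac{w(n_1-4w)}{4N}+\frac{27w^2}{32N}+o(1).
\]
The sum is concentrated on $w\sim8\sqrt{N/3}$ and $n_1\sim12\sqrt{N/3}$, where
\[
 \psi\to-2-\frac{200}3+36-\frac{40}3+18=-28.
\]
Summing over $n_2$ gives $e^{12}$, so $b_5=20/\sqrt3$ and $\kappa_5=-16$.

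It remains to pass from pairs to graphs. Call two adjacent non-hubs of a kernel \emph{twins} if their other neighbours coincide. In the pairing model the expected number of twins is $O((1+n_2^2)/N)$, so almost all pairs have none. In the absence of twins, the added vertices are exactly those that lie in a set of at most two vertices with at most two neighbours. The graph then determines the pair.
\end{proof}

\subsection{Structural Properties}

Haj\'os conjectured that graphs with no subdivision of $K_t$ are $(t-1)$-colourable. Catlin~\cite{catlin} disproved this for $t\ge7$. The next theorem shows that it holds for almost all of these graphs.

\begin{theorem}
Let $t\ge5$, and let $G$ be a uniformly random graph in $\G_n$. With probability tending to $1$, the graph $G$ has $t-1$ vertices of degree $(1+o(1))\sqrt{dn}$, all its other degrees are bounded, and it is $(t-1)$-colourable. Moreover,
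\[
 \frac{|E(G)|-dn/2-c_t\sqrt n}{\frac12\sqrt{b_t}\;n^{1/4}}
\]
converges in distribution to a standard normal variable, where $c_5=5/\sqrt3$ and $c_t=d^{3/2}/2$ for $t\ge6$.
\end{theorem}

\begin{proof}
We may assume that $G\in\mathcal B_n$. Delete first the decorating vertices, then the other non-hubs, and finally the hubs. Each vertex has degree at most $t-2$ when deleted, so $G$ is $(t-1)$-colourable.

By the proof of Lemma~\ref{lem:box}, up to total variation distance $o(1)$ the $m_\tau$ are independent Poisson variables with means $\nu_\tau$, conditioned on one parity constraint. So the number of clusters of order $2$ is bounded in probability, while the counts for order $1$ are asymptotically independent and normal. Up to an error bounded in probability, hub $i$ has degree $m_{\tau_i}$. Relative to $dn/2$, each cluster of type $\tau_i$ with $i\ge1$ adds half an edge, and each of type $\tau_0$ removes half an edge. For $t=5$, the type with a pendant vertex removes half an edge, and the type with a triangle adds half an edge. Substituting the values of $\omega_\tau$ gives the result.
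\end{proof}

\section{Graphs not containing a fixed immersion}\label{sec:imm}

An \emph{immersion} of $H$ in $G$ maps the vertices of $H$ to distinct vertices of $G$, and its edges to edge-disjoint paths joining the corresponding vertices. The graphs with no immersion of $H$ form a class closed under topological minors. It contains all graphs whose maximum degree is less than that of $H$.

\begin{theorem}
If $H$ has maximum degree $d+1\ge4$, then the number of graphs with no immersion of $H$ has the asymptotic form of Theorem~\ref{thm:main}. For $H=K_t$ and $t\ge7$ it satisfies the estimate of Theorem~\ref{thm:Kt}, with the same constants.
\end{theorem}

\begin{proof}
The first statement is a special case of Theorem~\ref{thm:main}. For the second, every subdivision is an immersion, and for $t\ge7$ the graphs in $\mathcal B_n$ have only $t-1$ vertices of degree at least $t-1$. So the class lies between $\mathcal B_n$ and the graphs with no subdivision of $K_t$.
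\end{proof}

Our method says nothing about small classes. It rests on the superexponential growth of $g_n/n!$, and in a small class the typical graph is far from cohesive. Two questions about the other classes remain. The first is to find the unlabelled counts: for $t=5$ some decorations have symmetries, so dividing by $n!$ is not enough. The second is to read off $q$, $b$ and $a$ directly from a forbidden graph $H$. The proof of Theorem~\ref{thm:main} identifies $q$ as the largest size of a set $Q$ for which $I_Q$ is admissible, and it would be interesting to have a simpler description.

\begin{thebibliography}{99}\small
\bibitem{ast} N.~Alon, P.~Seymour and R.~Thomas, A separator theorem for nonplanar graphs, \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.
\bibitem{bbw} J.~Balogh, B.~Bollob\'as and D.~Weinreich, The penultimate rate of growth for graph properties, \emph{European J. Combin.} 22 (2001), 277--289.
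\bibitem{bender} E.~A. Bender, An asymptotic expansion for the coefficients of some formal power series, \emph{J. London Math. Soc.} 9 (1975), 451--458.
\bibitem{bc} E.~A. Bender and E.~R. Canfield, The asymptotic number of labeled graphs with given degree sequences, \emph{J. Combin. Theory Ser. A} 24 (1978), 296--307.
\bibitem{bnw} O.~Bernardi, M.~Noy and D.~Welsh, Growth constants of minor-closed classes of graphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 468--484.
\bibitem{bol} B.~Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980), 311--316.
\bibitem{catlin} P.~A. Catlin, Haj\'os' graph-coloring conjecture: variations and counterexamples, \emph{J. Combin. Theory Ser. B} 26 (1979), 268--274.
\bibitem{ggnw} S.~Gerke, O.~Gim\'enez, M.~Noy and A.~Wei{\ss}l, The number of graphs not containing $K_{3,3}$ as a minor, \emph{Electron. J. Combin.} 15 (2008), R114.
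\bibitem{gn} O.~Gim\'enez and M.~Noy, Asymptotic enumeration and limit laws of planar graphs, \emph{J. Amer. Math. Soc.} 22 (2009), 309--329.
\bibitem{gm} M.~Grohe and D.~Marx, Structure theorem and isomorphism test for graphs with excluded topological subgraphs, \emph{SIAM J. Comput.} 44 (2015), 114--159.
\bibitem{hwy} D.~He, Y.~Wang and X.~Yu, The Kelmans--Seymour conjecture IV: a proof, \emph{J. Combin. Theory Ser. B} 144 (2020), 309--358.
\bibitem{ks} J.~Koml\'os and E.~Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996), 79--90.
\bibitem{lt} C.-H. Liu and R.~Thomas, Excluding subdivisions of bounded degree graphs, \emph{J. Combin. Theory Ser. B} 134 (2019), 1--35.
\bibitem{lrsz} D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh and M.~Zehavi, Reducing CMSO model checking to highly connected graphs, \emph{Proc. ICALP 2018}.
\bibitem{mader67} W.~Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967), 265--268.
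\bibitem{mader98} W.~Mader, $3n-5$ edges do force a subdivision of $K_5$, \emph{Combinatorica} 18 (1998), 569--595.
\bibitem{nstw} S.~Norine, P.~Seymour, R.~Thomas and P.~Wollan, Proper minor-closed families are small, \emph{J. Combin. Theory Ser. B} 96 (2006), 754--757.
\bibitem{rs} N.~Robertson and P.~D. Seymour, Graph minors XIII. The disjoint paths problem, \emph{J. Combin. Theory Ser. B} 63 (1995), 65--110.
\end{thebibliography}

\end{document}
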